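# Equivariant spectra as sheaves on commutative stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Mazel-Gee and Rozenblyum showed that genuine $G$-spectra are glued from quasicoherent sheaves on the stacks $BW(H)$. They suggested that the gluing functors, which are Tate constructions, have no commutative origin. We show that they do have one, in nonconnective algebraic geometry.

For every compact Lie group $G$ we construct a commutative geometric stack whose perfect complexes are the compact $G$-spectra and whose connective quasicoherent sheaves are the connective $G$-spectra. With $\mathbb Z$-linear coefficients the equivalence holds for all objects. The method shows in general that a rigid tensor category glued from finitely many classical stacks with enough vector bundles is commutative. We deduce an analogous description of cyclotomic spectra. Finally, we prove that a boundedness condition is unavoidable over the sphere.

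## 0. Introduction

### 0.1. Overview

In [AMR], a presentable stable $\infty$-category is viewed as the quasicoherent sheaves on a noncommutative stack. The central example is the $\infty$-category $\mathrm{Sp}^{gG}$ of genuine $G$-spectra. It has a symmetric monoidal stratification whose strata $\mathrm{Sp}^{hW(H)}=\mathrm{QC}(BW(H))$ are commutative.

It is natural to ask whether $\mathrm{Sp}^{gG}$ is itself commutative. The authors of [AMR, Remark 1.7.2] call it only "nearly commutative". They single out $G=C_p$, where they see no stack with a closed-open decomposition whose gluing functor is $(-)^{tC_p}$.

We answer this question. Our results are stated precisely in §1.

- **Theorem A** is a *commutativity theorem*. A rigid tensor category with finitely many strata, each a classical stack with enough vector bundles, is the category of quasicoherent sheaves on a geometric stack. Nothing further is assumed about the gluing functors.
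- **Theorem B** is our main result. For every compact Lie group $G$, it presents $\mathrm{Sp}^{gG}$ as $\operatorname{Ind}\operatorname{Perf}(X_G)$ for a canonical geometric stack $X_G$, and it identifies connective objects on the two sides. Here the stratification is usually infinite.
- **Theorem C** identifies connective cyclotomic spectra with the connective quasicoherent sheaves on a commutative prestack. Under this identification $\mathrm{TC}$ is the global sections functor.
- **Theorem D** treats the literal question for $C_p$. There is a stack with exactly the expected strata whose gluing functor is the Tate construction on bounded-below objects. No stack achieves this on all objects.

Three ideas are involved. The splitting principle for vector bundles produces affine charts. A bound on the distance across which strata of $\mathbb Z$-linear $G$-spectra interact shows that these charts cover, even when $\dim G>0$. In the other direction, the cyclic symmetry of a $p$-th tensor power shows that on any affine chart the Tate construction is killed by a power of $p$.

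### 0.2. Relations with existing literature

**Stratifications.** We use the stratification of $\mathrm{Sp}^{gG}$ and the reconstruction theorem of [AMR], which build on work of Glasman [Gl].

**Tannakian theory.** Assigning to a tensor category its functor of points is standard; see for instance [BC]. Iwanari [Iw] recognizes certain stable tensor categories of characteristic zero as sheaves on derived quotient stacks. Affineness and reconstruction in nonconnective settings are studied in [BDL] and [Ch]. Relations between equivariant cohomology theories and spectral stacks are studied in [LMN].

**Affine charts.** Treating cochain algebras as affine objects goes back to Toën [To]. For a $p$-group $P$, the stable module category in characteristic $p$ is the category of modules over a Tate construction [Ma]. Our charts extend this phenomenon. They rest on Mathew's theory of descendability [Ma] and on Grothendieck's splitting principle. A topological flag variety plays a related role in the unipotence theorems of Mathew–Naumann–Noel [MNN17].

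**Tate constructions.** The vanishing input in §4 is the nilpotence of integral Borel cohomology for the family of elementary abelian subgroups. This is due to Quillen and Carlson, and we use it in the form given in [MNN19]. Our use of it is modeled on the Tate orbit lemma of Nikolaus–Scholze [NS]. The exactness of tensor powers used in §6 is the one underlying the Tate diagonal [NS]. A geometric description of $\mathrm{TC}$ through noncommutative stacks is developed in [AMRa, AMRb].

### 0.3. Outline

We state the theorems in §1 and set up descent in §2. Theorem A is proved in §3. The $\mathbb Z$-linear part of Theorem B is proved in §4. The rest of Theorem B, and Theorem C, are proved in §5. Theorem D is proved in §6.

### 0.4. Notation and conventions

1. A *ring* is an $\mathbb E_\infty$-ring spectrum, with no connectivity assumption. Algebras are commutative.
2. A *tensor category* is a presentably symmetric monoidal stable $\infty$-category. A *tensor functor* is a symmetric monoidal left adjoint. A tensor category is *rigid* if it is compactly generated and its compact and dualizable objects coincide.
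3. We write $\hom$ for mapping spectra, $F$ for internal homs, and $\Gamma=\hom(\mathbb 1,-)$. For a ring $R$ we put $\mathcal X_R=\mathcal X\otimes\mathrm{Mod}_R$. For finite $G$, the category $\mathrm{Sp}^{gG}_{\mathbb Z}$ is Kaledin's category of derived Mackey functors [PSW].
4. A *prestack* is a functor from rings to spaces, taken in a larger universe. We put $\mathrm{QC}(X)=\lim_{\operatorname{Spec}R\to X}\mathrm{Mod}_R$. This takes colimits of prestacks to limits. Its dualizable objects form $\operatorname{Perf}(X)$.
5. A *classical prestack* is a small colimit of ordinary affine schemes, formed in presheaves on such schemes. A *vector bundle* on it is a pullback of the standard representation along a map to the classical stack $B\mathrm{GL}_n$ over $\mathbb Z$.
6. Subgroups are closed, and $W(H)$ is the Weyl group of $H$.

## 1. Detailed overview and examples

### 1.1. The stack of points

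**Definition 1.1.1.** The *prestack of points* of a tensor category $\mathcal X$ is
$$\mathrm{Pt}(\mathcal X)\colon R\longmapsto\{\text{tensor functors }y^*\colon\mathcal X\to\mathrm{Mod}_R\}.$$
There is a tautological tensor functor $\tau\colon\mathcal X\to\mathrm{QC}(\mathrm{Pt}(\mathcal X))$, natural in $\mathcal X$. We call $\mathcal X$ *commutative* if $\tau$ is an equivalence.

An algebra $A\in\mathrm{CAlg}(\mathcal X)$ is *descendable* if the thick tensor ideal it generates contains $\mathbb 1$. For any algebra $A$, we write
$$\mathrm{Pt}_A(\mathcal X)\subseteq\mathrm{Pt}(\mathcal X)$$
for the subfunctor of those points $y$ at which $y^*A$ is descendable. We keep the name $\tau$ after restricting to such a subfunctor.

**Definition 1.1.2.** A prestack $X$ is a *geometric stack* if the following hold.

1. It preserves finite products of rings and satisfies Čech descent along descendable ring maps.
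2. Its diagonal is affine.
3. It has an *atlas*: a map $\operatorname{Spec}R\to X$ whose pullback to every affine is given by a descendable ring map.

### 1.2. The commutativity theorem

**Theorem A.** *Let $\mathcal X$ be a rigid tensor category with a symmetric monoidal stratification over a finite poset. Suppose that each stratum is equivalent, as a tensor category, to $\mathrm{QC}(Y_p)$ for a classical prestack $Y_p$. Suppose that vector bundles generate each $\operatorname{Perf}(Y_p)$ as a thick subcategory. Then $\mathrm{Pt}(\mathcal X)$ is a geometric stack, and*
$$\tau\colon\mathcal X\xrightarrow{\ \sim\ }\mathrm{QC}(\mathrm{Pt}(\mathcal X)).$$

### 1.3. Genuine $G$-spectra

Let $G$ be a compact Lie group, and put
$$X_G=\mathrm{Pt}_{\mathbb Z}(\mathrm{Sp}^{gG}).$$
This is the moduli of tensor functors out of $\mathrm{Sp}^{gG}$, tested on the rings $R$ for which $R\to R\otimes\mathbb Z$ is descendable. These rings include all $\mathbb Z$-algebras and all Postnikov truncations of the sphere.

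Each subgroup $H$ gives a point $x_H\colon\operatorname{Spec}\mathbb Z\to X_G$, namely $\mathbb Z\otimes\Phi^H(-)$. We call a sheaf on $X_G$ *connective* if its fiber at every $x_H$ is connective.

**Theorem B.** *Let $G$ be a compact Lie group.*

1. *For every $\mathbb Z$-algebra $R$, the prestack $\mathrm{Pt}(\mathrm{Sp}^{gG}_R)=X_G\times\operatorname{Spec}R$ is a geometric stack, and*
$$\tau\colon\mathrm{Sp}^{gG}_R\xrightarrow{\ \sim\ }\mathrm{QC}(X_G\times\operatorname{Spec}R).$$
2. *The prestack $X_G$ is a geometric stack, and $\tau$ restricts to symmetric monoidal equivalences*
$$\mathrm{Sp}^{gG}_{\ge0}\simeq\mathrm{QC}(X_G)_{\ge0}\qquad\text{and}\qquad(\mathrm{Sp}^{gG})^\omega\simeq\operatorname{Perf}(X_G).$$
*In particular, $\mathrm{Sp}^{gG}\simeq\operatorname{Ind}\operatorname{Perf}(X_G)$.*

Thus the categorical fixed points of a bounded-below $G$-spectrum are the global sections of a sheaf on $X_G$.

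**Example 1.3.1.** Let $G$ be a finite $p$-group. Over $\mathbb F_p$ the stack $X_G$ has the atlas
$$\operatorname{Spec}\prod_{(H)}C^*(BW(H);\mathbb F_p);$$
see Remark 3.2.2. For $G=C_p$ there are two charts, $\operatorname{Spec}C^*(BC_p;\mathbb F_p)$ and $\operatorname{Spec}\mathbb F_p$. Their fiber product over the stack is $\operatorname{Spec}\mathbb F_p^{tC_p}$. So the stack may be pictured as the first chart with the complement of its origin contracted to a point.

### 1.4. Cyclotomic spectra

Let $\mathcal T$ be the tensor category of proper-genuine $\mathbb T$-spectra. The monoid $\mathbb N^\times$ acts on $\mathcal T$ through the tensor functors $\Phi^{C_n}$. The tensor category of genuine cyclotomic spectra is $\mathrm{CycSp}=\mathcal T^{h\mathbb N^\times}$ [AMRa; NS, §II.3]. We define
$$X_{\mathrm{cyc}}=\operatorname*{colim}_{B\mathbb N^\times}\mathrm{Pt}_{\mathbb Z}(\mathcal T).$$
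We call a sheaf on $X_{\mathrm{cyc}}$ connective if its fiber at $x_e$ is connective.

**Theorem C.** *There is a symmetric monoidal equivalence $\mathrm{CycSp}_{\ge0}\simeq\mathrm{QC}(X_{\mathrm{cyc}})_{\ge0}$. It identifies $\mathrm{TC}=\hom_{\mathrm{CycSp}}(\mathbb S,-)$ with global sections.*

### 1.5. The Tate construction

**Theorem D.**

1. *There is a geometric stack $Y$, with a closed substack $Z$ and open complement $U$, such that $\mathrm{QC}(Y)$ is a symmetric monoidal recollement of*
$$\mathrm{QC}(Y^\wedge_Z)\simeq\mathrm{Sp}^{hC_p}\qquad\text{and}\qquad\mathrm{QC}(U)\simeq\mathrm{Sp}.$$
*Its gluing functor is $(-)^{tC_p}$ on bounded-below objects.*
2. *Let $G$ be a finite group, let $p$ be a prime dividing $|G|$, and let $R$ be a ring with $L_{K(1)}R\ne0$ at $p$, for instance $R=\mathbb S$. Then $\mathrm{Sp}^{gG}_R$ is not equivalent as a tensor category to $\mathrm{QC}(X)$ for any prestack $X$.*

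Nonconnective rings are needed even over $\mathbb Z$; see Remark 6.2.2. We do not determine exactly which rings $R$ make $\mathrm{Sp}^{gG}_R$ commutative, and we prove part (2) only for finite groups.

## 2. Points of tensor categories

Here we reduce commutativity to the existence of a single algebra.

**Local Notation.** Throughout §2, $\mathcal X$ is a tensor category. For $A\in\mathrm{CAlg}(\mathcal X)$ we put
$$\mathcal X^\wedge_A=\operatorname{Tot}\mathrm{Mod}_{A^{\otimes\bullet+1}}(\mathcal X).$$

### 2.1. Affine algebras

**Recollection 2.1.1.** We use the following facts.

1. If $A$ is descendable, then $\mathcal X\simeq\mathcal X^\wedge_A$ [Ma, Proposition 3.22]. Descendability is preserved by tensor functors and by composition of algebra maps.
2. If $D$ is a dualizable algebra, then $\mathcal X^\wedge_D$ is the quotient of $\mathcal X$ by the ideal $\{M:D\otimes M=0\}$. This is the Barr–Beck theorem, since $D\otimes-$ preserves limits; compare [MNN17, Theorem 2.30].
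3. A tensor category whose unit is a compact generator is equivalent to $\mathrm{Mod}_{\Gamma(\mathbb 1)}$ [HA, Proposition 7.1.2.7]. Also $\mathrm{Pt}(\mathrm{Mod}_R)=\operatorname{Spec}R$ [HA, §4.8.5], so such a category is commutative.

**Definition 2.1.2.** An algebra $A$ is *affine* if it is a compact generator of $\mathrm{Mod}_A(\mathcal X)$. We call $\mathcal X$ *geometric* if it has an algebra that is both affine and descendable.

**Observation 2.1.3.** An algebra over an affine algebra is affine. So if $\mathcal X$ is geometric, then $\mathrm{Mod}_B(\mathcal X)$ is geometric for every algebra $B$. A finite product of geometric tensor categories is geometric.

Suppose that $\mathcal X$ is rigid. Then $A$ is affine as soon as $c\otimes A$ lies in $\operatorname{thick}(A)\subseteq\mathrm{Mod}_A(\mathcal X)$ for all $c$ in a set of compact generators.

### 2.2. Descent

**Lemma 2.2.1.** *If $\mathrm{Mod}_{A^{\otimes n}}(\mathcal X)$ is commutative for all $n\ge1$, then $\mathrm{QC}(\mathrm{Pt}_A(\mathcal X))\simeq\mathcal X^\wedge_A$, compatibly with the functors from $\mathcal X$.*

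*Proof.* The functor $\mathrm{Pt}$ takes pushouts of tensor categories to pullbacks. Consider
$$\pi\colon\mathrm{Pt}(\mathrm{Mod}_A(\mathcal X))\to\mathrm{Pt}(\mathcal X).$$
Its pullback along a point $y\colon\operatorname{Spec}R\to\mathrm{Pt}(\mathcal X)$ is $\operatorname{Spec}y^*A\to\operatorname{Spec}R$. Its Čech nerve is $\mathrm{Pt}(\mathrm{Mod}_{A^{\otimes\bullet+1}}(\mathcal X))$. At a point in the image of $\pi$ the unit of $y^*A$ has a retraction, so $\pi$ lands in $\mathrm{Pt}_A(\mathcal X)$.

Let $X'$ be the realization of the Čech nerve. By Recollection 2.1.1(1), the pullback of $X'\to\mathrm{Pt}_A(\mathcal X)$ to any affine induces an equivalence on $\mathrm{QC}$. Taking the limit over all affines gives $\mathrm{QC}(\mathrm{Pt}_A(\mathcal X))\simeq\mathrm{QC}(X')$. By hypothesis, $\mathrm{QC}(X')\simeq\mathcal X^\wedge_A$. ∎

**Proposition 2.2.2.**

1. *A geometric tensor category is commutative.*
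2. *If $\mathrm{Mod}_A(\mathcal X)$ is geometric, then $\mathrm{QC}(\mathrm{Pt}_A(\mathcal X))\simeq\mathcal X^\wedge_A$.*
3. *If moreover $\mathcal X$ is rigid, then $\mathrm{Pt}_A(\mathcal X)$ is a geometric stack.*

*Proof.* For (1), apply Lemma 2.2.1 to a descendable affine algebra $B$. We have $\mathrm{Pt}_B(\mathcal X)=\mathrm{Pt}(\mathcal X)$ and $\mathcal X^\wedge_B=\mathcal X$. Part (2) follows from (1), Observation 2.1.3 and Lemma 2.2.1.

For (3), we check the three conditions of Definition 1.1.2.

The functor $R\mapsto\mathrm{Mod}_R$ satisfies condition (1), so $\mathrm{Pt}(\mathcal X)$ does too. Descendability of $y^*A$ can be checked on the factors of a finite product. It can also be checked after a descendable extension $R\to R'$: the thick ideal generated by $y^*A$ then contains $R'$, and hence $R$. So $\mathrm{Pt}_A(\mathcal X)$ satisfies condition (1).

Let $x\colon\operatorname{Spec}R\to\mathrm{Pt}(\mathcal X)$ be a point. By rigidity, the right adjoint $x_*$ preserves colimits and satisfies the projection formula. It is conservative, because $\Gamma x_*$ is the forgetful functor. Hence $\mathrm{Mod}_R\simeq\mathrm{Mod}_{x_*R}(\mathcal X)$ [MNN17, Proposition 5.29]. The fiber product of $x$ with another point $y$ is therefore $\operatorname{Spec}y^*x_*R$. So the diagonal is affine.

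Finally, let $B$ be a descendable affine algebra in $\mathrm{Mod}_A(\mathcal X)$. At a point $y\colon\operatorname{Spec}R\to\mathrm{Pt}_A(\mathcal X)$, both maps $R\to y^*A\to y^*B$ are descendable. So $\operatorname{Spec}\Gamma(B)\to\mathrm{Pt}_A(\mathcal X)$ is an atlas. ∎

### 2.3. Formal completions

**Lemma 2.3.1.** *Let $\mathcal X$ be rigid, and let $D$ be a dualizable algebra such that $\mathrm{Mod}_D(\mathcal X)$ is geometric. Then $\mathrm{Pt}(\mathcal X^\wedge_D)=\mathrm{Pt}_D(\mathcal X)$, and $\mathcal X^\wedge_D$ is commutative.*

*Proof.* Let $c\to\mathbb 1\to u$ be the finite localization away from $D$. Thus $c$ lies in the localizing ideal generated by $D$, and the objects killed by $D$ are the $u$-modules. By Recollection 2.1.1(2), the points of $\mathcal X^\wedge_D$ are the points $y$ of $\mathcal X$ with $y^*u=0$.

If $y^*D$ is descendable, then $y^*u=0$, because $u\otimes D=0$. If $y^*u=0$, then the unit lies in the localizing subcategory generated by the compact module $y^*D$. It then lies in the thick subcategory generated by $y^*D$. This proves the first claim. The second follows from Proposition 2.2.2(2). ∎

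**Lemma 2.3.2.** *Let $A\to D$ be a map of algebras, with $D$ dualizable and $D\otimes-$ conservative. Then $\mathcal X\simeq\mathcal X^\wedge_A$.*

*Proof.* Consider the bicosimplicial category $\mathrm{Mod}_{A^{\otimes i+1}\otimes D^{\otimes j+1}}(\mathcal X)$. Totalizing first in $j$ gives $\mathcal X^\wedge_A$, by Recollection 2.1.1(2). Over $D^{\otimes j+1}$ the algebra $A$ acquires a retraction, so it becomes descendable. Totalizing first in $i$ therefore gives $\mathcal X^\wedge_D\simeq\mathcal X$. ∎

## 3. The commutativity theorem

We first build charts on classical prestacks, and then transport them along right adjoints.

### 3.1. The splitting principle

**Lemma 3.1.1.** *Let $Y$ be a classical prestack. There is an algebra $B\in\mathrm{CAlg}(\mathrm{QC}(Y))$ with the following properties.*

1. *The unit $\mathbb 1\to B$ has a retraction in $\mathrm{QC}(Y)$.*
2. *For every vector bundle $V$, the $B$-module $V\otimes B$ lies in $\operatorname{thick}(B)$.*

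*Proof.* Let $U_n\subset P_n\subset\mathrm{GL}_n$ be the unipotent upper triangular and the upper triangular group schemes over $\mathbb Z$. Consider
$$\pi\colon BU_n\xrightarrow{\ f\ }BP_n\xrightarrow{\ g\ }B\mathrm{GL}_n,$$
and put $B_n=\pi_*\mathcal O$, where pushforwards are derived.

The map $f$ is a $\mathbb G_m^n$-torsor, so $\mathcal O$ is the weight zero summand of $f_*\mathcal O$. The map $g$ is an iterated projective bundle, so $g_*\mathcal O\simeq\mathcal O$. Hence the unit of $B_n$ has a retraction.

Let $V_n$ be the standard representation. Its pullback to $BU_n$ has a finite filtration whose graded pieces are $\mathcal O$. The projection formula gives $V_n\otimes B_n\simeq\pi_*\pi^*V_n$. So this $B_n$-module has a finite filtration whose graded pieces are $B_n$.

Now choose representatives $\{V_j\}_{j\in J}$ of the vector bundles on $Y$, and let $B^{(j)}$ be the corresponding pullbacks of the algebras $B_n$. Put $B=\bigotimes_{j\in J}B^{(j)}$, the filtered colimit of the finite tensor products. Its underlying object depends only on the pointed objects $\mathbb 1\to B^{(j)}$. So the chosen retractions assemble to a retraction of $\mathbb 1\to B$. Property (2) follows by base change along $B^{(j)}\to B$. ∎

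### 3.2. Charts from strata

**Proposition 3.2.1.** *Let $\mathcal X$ be rigid, let $Y$ be a classical prestack, and let $\Phi\colon\mathcal X\to\mathrm{QC}(Y)$ be a tensor functor with right adjoint $\rho$. Assume the following.*

(a) *The functor $\Phi$ takes a set of compact generators into the thick subcategory generated by vector bundles.*

(b) *The unit of $\mathcal X$ lies in the thick subcategory generated by the image of $\rho$.*

*Then $\mathcal X$ is geometric.*

*Proof.* Take $B$ from Lemma 3.1.1 and put $A=\rho(B)$. Since $\rho$ is lax symmetric monoidal, $A$ is an algebra, and $\rho$ induces an exact functor from $B$-modules to $A$-modules.

Let $c$ be one of the compact generators. It is dualizable, so
$$c\otimes A\simeq\rho(\Phi(c)\otimes B)$$
as $A$-modules. By (a), the module $\Phi(c)\otimes B$ lies in $\operatorname{thick}(B)$. So $c\otimes A$ lies in $\operatorname{thick}(A)$, and $A$ is affine.

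Every object $\rho(N)$ is a $\rho(\mathbb 1)$-module, hence a retract of $\rho(\mathbb 1)\otimes\rho(N)$. Moreover $\rho(\mathbb 1)$ is a retract of $A$. So the thick ideal generated by $A$ contains the image of $\rho$. By (b), the algebra $A$ is descendable. ∎

*Proof of Theorem A.* Take $Y=\coprod_pY_p$, and let $\Phi=(\Phi_p)_p$ collect the geometric localization functors. Condition (a) holds because tensor functors preserve dualizable objects.

By the microcosm reconstruction theorem [AMR, Theorem A], the unit is a finite limit of objects of the form $\rho^{p_n}\Phi_{p_n}\cdots\rho^{p_0}\Phi_{p_0}(\mathbb 1)$. This gives (b). We conclude by Propositions 3.2.1 and 2.2.2, taking $A=\mathbb 1$ in the latter. ∎

**Remark 3.2.2.** If $\Phi$ takes compact objects into $\operatorname{thick}(\mathbb 1)$, the proof works with $B=\mathbb 1$. This happens for $\mathrm{Sp}^{gG}_{\mathbb F_p}$ when $G$ is a $p$-group, since all representations of the Weyl groups over $\mathbb F_p$ are then unipotent. The resulting atlas is that of Example 1.3.1.

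**Example 3.2.3.** Suppose that vector bundles generate $\operatorname{Perf}(Y)$. The functor $\operatorname{Ind}\operatorname{Perf}(Y)\to\mathrm{QC}(Y)$ satisfies $\rho(\mathbb 1)=\mathbb 1$, so $\operatorname{Ind}\operatorname{Perf}(Y)$ is geometric. The stable module category of a finite group scheme over a field is a smashing localization of such a category. By Observation 2.1.3, it too is the category of quasicoherent sheaves on a geometric stack.

## 4. Genuine $G$-spectra over the integers

When $\dim G>0$ there are infinitely many strata, and Theorem A does not apply. We check the hypotheses of Proposition 3.2.1 directly: (a) in §4.1, and (b) in §§4.2–4.3.

**Local Notation.** Throughout §4, $G$ is a compact Lie group and $\mathcal X=\mathrm{Sp}^{gG}_{\mathbb Z}$. We put $Y=\coprod_{(H)}BW(H)\times\operatorname{Spec}\mathbb Z$, where $BW(H)$ is the classifying space. Geometric fixed points give a tensor functor
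$$\Phi=(\Phi^H)_H\colon\mathcal X\longrightarrow\mathrm{QC}(Y)=\prod_{(H)}\mathrm{Fun}(BW(H),\mathrm{Mod}_{\mathbb Z}).$$
It is conservative. Its right adjoint is $\rho((N_H)_H)=\prod_H\rho^H(N_H)$.

For a family $\mathscr F$ of subgroups we write $c_{\mathscr F}=\mathbb Z\otimes E\mathscr F_+$ and $u_{\mathscr F}=\mathbb Z\otimes\widetilde E\mathscr F$. We put $e_H=c_{\le H}\otimes u_{<H}$.

By [AMR, §5.1], the functor $e_H\otimes-$ is the composite of $\Phi^H$ with a fully faithful left adjoint from the $H$-th stratum. Passing to right adjoints shows that $F(e_H,-)$ takes values in the image of $\rho^H$.

### 4.1. Fixed points of orbits

**Proposition 4.1.1.** *For every subgroup $K$, the object $\Phi(\mathbb Z\otimes G/K_+)$ lies in the thick subcategory of $\mathrm{QC}(Y)$ generated by vector bundles.*

*Proof.* Put $M=G/K$. The $H$-component of this object is the local system $C_*(M^H;\mathbb Z)$ on $BW(H)$.

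First fix $H$. Since $M^H$ is a compact manifold, this local system has finitely many nonzero homology groups. Each is a finitely generated module over $\mathbb Z[\pi_0W(H)]$, so it is the cokernel of an injection of lattices. Hence the local system lies in the thick subcategory generated by vector bundles.

It remains to make this uniform in $H$. Let $\overline H$ be the subgroup of elements fixing $M^H$ pointwise. Then $H\subseteq\overline H$, $M^{\overline H}=M^H$, and $N(H)\subseteq N(\overline H)$. So the $H$-component is pulled back from the $\overline H$-component along $BW(H)\to BW(\overline H)$.

Embed $M$ in a representation $V$. Then $\overline H$ is the isotropy group of any tuple in $V^{\dim V}$ that spans the linear span of $M^H$. A representation has finitely many orbit types. So the groups $\overline H$ fall into finitely many conjugacy classes.

Thus $Y$ is a finite disjoint union of pieces, on each of which our object is pulled back from a single $BW(\overline H)$. A vector bundle on one piece, extended by zero, is a summand of a vector bundle on $Y$. The result follows. ∎

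### 4.2. Distant strata do not interact

For a subgroup $H$, let $\ell(H)$ be the number of prime factors of $|\pi_0H|$, counted with multiplicity. If $H\subsetneq K$ have the same dimension, then $\ell(H)<\ell(K)$.

**Lemma 4.2.1.** *There is an integer $r\ge1$ such that $\pi_0K$ is generated by $r$ elements for every subgroup $K\subseteq G$.*

*Proof.* Let $T$ be a maximal torus of $K$. Its normalizer meets every component of $K$, and it is an extension of a finite group $W$ by $T$. The extension class is killed by $|W|$, so it comes from $H^2(W;T[|W|])$. Hence some finite subgroup of $K$ surjects onto $\pi_0K$.

Embed $G$ in $U(n)$. By Jordan's theorem, a finite subgroup of $U(n)$ has an abelian subgroup whose index is bounded in terms of $n$. That abelian subgroup is generated by $n$ elements. ∎

We fix such an $r$.

**Notation 4.2.2.** Fix $0\le i\le\dim G$. For $0\le k\le\infty$, let $\mathscr F_k$ be the family of subgroups $H$ such that either $\dim H<i$, or $\dim H=i$ and $\ell(H)<k$. We abbreviate $c_k=c_{\mathscr F_k}$ and $u_k=u_{\mathscr F_k}$. For $a\le b$ we put
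$$e_{[a,b)}=c_b\otimes u_a\simeq\operatorname{cofib}(c_a\to c_b)\simeq\operatorname{fib}(u_a\to u_b).$$
The *$k$-th layer* is the set of conjugacy classes of subgroups $H$ with $\dim H=i$ and $\ell(H)=k$. For $H$ in this layer we have $e_H\simeq c_{\le H}\otimes u_k$. The resulting map
$$\bigoplus_{(H)\text{ in layer }k}e_H\longrightarrow e_{[k,k+1)}\tag{4.1}$$
is an equivalence, as one checks on geometric fixed points.

**Lemma 4.2.3.** *Let $N\in\mathcal X$ have vanishing geometric fixed points outside layer $k$. If $m>k+r$, then $F(e_{[m,m+1)},N)=0$.*

*Proof.* By (4.1), it suffices to show $F(e_K,N)=0$ for $K$ in layer $m$. Let $\mathscr P$ be the family of proper subgroups of $K$. The ideal $e_K\otimes\mathcal X$ is generated as a localizing subcategory by $\mathbb Z\otimes(G_+\wedge_K\widetilde E\mathscr P)$ [AMR, §5.1]. So it suffices to show that
$$\hom_{\mathrm{Sp}^{gK}}(\widetilde E\mathscr P,N)=0.$$

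We may therefore replace $G$ by $K$. The $k$-th layer is now finite, since its members contain the identity component of $K$. By (4.1), the object $N$ is the finite sum of the objects $e_H\otimes N$ for $H$ in that layer.

The unit $\mathbb 1\to\rho^H(\mathbb Z)$ is a $\Phi^H$-equivalence. So $e_H\otimes N\simeq e_H\otimes N\otimes\rho^H(\mathbb Z)$ is a $\rho^H(\mathbb Z)$-module. It is thus enough to show that $\widetilde E\mathscr P\otimes\rho^H(\mathbb Z)=0$, that is, $\Phi^K\rho^H(\mathbb Z)=0$.

By [AMR, §5.2], this holds if $H$ is not normal in $K$. If $H$ is normal with quotient $Q$, the same reference gives
$$\Phi^K\rho^H(\mathbb Z)\simeq\Phi^QF(EQ_+,\mathbb Z).$$
The group $Q$ is generated by $r$ elements, and its order has $m-k>r$ prime factors. So $Q$ is not an elementary abelian $p$-group for any $p$. The ring $F(EQ_+,\mathbb Z)$ is nilpotent for the family of elementary abelian subgroups [MNN19, §5]. Its $Q$-geometric fixed points therefore vanish. ∎

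### 4.3. Overlapping windows

**Proposition 4.3.1.** *Every object of $\mathcal X$ lies in the thick subcategory generated by the image of $\rho$.*

*Proof.* Let $\mathcal C_n$ be the class of objects having a filtration with at most $n$ graded pieces, each in the image of $\rho$. Since $\rho$ preserves products, each $\mathcal C_n$ is closed under products.

Fix $i$ as in Notation 4.2.2, and fix $N\in\mathcal X$. For $a\le b$ define
$$W_{a,b}(N)=F(c_b,u_a\otimes N)\simeq F(e_{[a,b)},u_a\otimes N).$$
There are natural maps $W_{a,b}\to W_{a',b'}$ whenever $a\le a'\le b'\le b$. By (4.1), each functor $F(e_{[k,k+1)},-)\simeq\prod_HF(e_H,-)$ lands in the image of $\rho$. So for finite $b$ we have
$$W_{a,b}(N)\in\mathcal C_{b-a}.\tag{4.2}$$

For $j\ge1$, consider the square
$$\begin{array}{ccc}W_{0,(j+2)r}(N)&\longrightarrow&W_{0,(j+1)r}(N)\\ \downarrow&&\downarrow\\ W_{jr,(j+2)r}(N)&\longrightarrow&W_{jr,(j+1)r}(N).\end{array}$$
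Its total fiber is
$$F\big(e_{[(j+1)r,\,(j+2)r)},\ e_{[0,\,jr)}\otimes N\big).$$
The source is a finite extension of layers $m\ge(j+1)r$. The target is a finite extension of objects concentrated in layers $k<jr$. By Lemma 4.2.3 the total fiber vanishes, so the square is cartesian.

We also have $W_{0,\infty}(N)\simeq\lim_jW_{0,jr}(N)$. By induction on $j$, it follows that $W_{0,\infty}(N)$ is the limit of the zigzag
$$W_{0,2r}\to W_{r,2r}\leftarrow W_{r,3r}\to W_{2r,3r}\leftarrow W_{2r,4r}\to\cdots$$
evaluated at $N$. In other words,
$$W_{0,\infty}(N)\simeq\operatorname{fib}\Big(\prod_{j\ge0}W_{jr,(j+2)r}(N)\longrightarrow\prod_{j\ge1}W_{jr,(j+1)r}(N)\Big).$$
By (4.2), this object lies in $\mathcal C_{3r}$.

The object $F(u_0,N)$ is a $u_0$-module. Therefore
$$F(e_{[0,\infty)},N)\simeq W_{0,\infty}(F(u_0,N))\in\mathcal C_{3r}.$$
As $i$ runs from $0$ to $\dim G$, the objects $e_{[0,\infty)}$ are the graded pieces of a finite filtration of the unit. So $N=F(\mathbb 1,N)$ lies in $\mathcal C_{3r(\dim G+1)}$. ∎

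*Proof of Theorem B(1).* By Propositions 3.2.1, 4.1.1 and 4.3.1, the category $\mathrm{Sp}^{gG}_{\mathbb Z}$ is geometric. By Observation 2.1.3, so is $\mathrm{Sp}^{gG}_R$ for every $\mathbb Z$-algebra $R$. Now apply Proposition 2.2.2. ∎

## 5. Descent to the sphere

We pass from $\mathbb Z$ to $\mathbb S$, first for $G$-spectra and then for cyclotomic spectra.

### 5.1. Connective descent

The following lemma is the usual convergence of the $H\mathbb Z$-based Adams resolution.

**Lemma 5.1.1.** *Let $\mathcal X$ be a tensor category with compact generators $\{c_\alpha\}$. Call $M\in\mathcal X$ connective if every spectrum $\hom(c_\alpha,M)$ is connective. Then $\mathcal X\to\mathcal X^\wedge_{\mathbb Z}$ restricts to an equivalence from the connective objects onto the objects $N^\bullet$ with $N^0$ connective.*

*Proof.* The functors $\hom(c_\alpha,-)$ are jointly conservative. They commute with limits and with tensoring by spectra. So connectivity arguments may be carried out in spectra.

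The right adjoint of $\mathcal X\to\mathcal X^\wedge_{\mathbb Z}$ sends $N^\bullet$ to $\operatorname{Tot}N^\bullet$. Suppose that $N^0$ is connective. We have $N^n\simeq N^0\otimes\mathbb Z^{\otimes n}$, compatibly with the cofaces $d^1,\dots,d^n$. So the $n$-th layer of the totalization tower is
$$\Sigma^{-n}N^0\otimes(\mathbb Z/\mathbb S)^{\otimes n}.$$
The cofiber $\mathbb Z/\mathbb S$ is $2$-connective, so this layer is $n$-connective.

It follows that $\operatorname{Tot}N^\bullet$ is connective and that $\mathbb Z\otimes-$ commutes with this totalization. The cosimplicial object $\mathbb Z\otimes N^\bullet\simeq N^{\bullet+1}$ is split, with totalization $N^0$. So the counit is an equivalence at $N^\bullet$.

Now let $M$ be connective. By what we have shown, the unit at $M$ is a map of connective objects that becomes an equivalence after tensoring with $\mathbb Z$. By the Hurewicz theorem, it is an equivalence. ∎

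*Proof of Theorem B(2).* Since $\mathrm{Sp}^{gG}_{\mathbb Z}$ is geometric, Proposition 2.2.2 shows that $X_G$ is a geometric stack and that
$$\mathrm{QC}(X_G)\simeq(\mathrm{Sp}^{gG})^\wedge_{\mathbb Z}.$$
The fiber of $N^\bullet$ at $x_H$ is $\Phi^HN^0$. By isotropy separation, a $G$-spectrum has connective fixed points at all subgroups if and only if it has connective geometric fixed points at all subgroups. So Lemma 5.1.1, applied to the orbits, gives the first equivalence.

Compact $G$-spectra are bounded below and dualizable, so $\tau$ embeds them in $\operatorname{Perf}(X_G)$.

Conversely, let $N^\bullet$ be dualizable. Then $N^0$ is compact in $\mathrm{Sp}^{gG}_{\mathbb Z}$, hence bounded below, and the same holds for its dual. So $N^\bullet\simeq\tau M$ and $(N^\bullet)^\vee\simeq\tau M'$ with $M$ and $M'$ bounded below. Bounded-below $G$-spectra are closed under tensor products, and $\tau$ is fully faithful on them. The duality data therefore lift to $M$ and $M'$. So $M$ is dualizable, hence compact. ∎

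### 5.2. The cyclotomic stack

*Proof of Theorem C.* Let $D_n$ be the dual of $\Sigma^\infty(\mathbb T/C_n)_+$, and put $\mathcal T_n=(\mathrm{Sp}^{g\mathbb T})^\wedge_{D_n}$. This is the category of $\mathbb T$-spectra that are genuine for the subgroups of $C_n$. We have $\mathcal T\simeq\lim_n\mathcal T_n$, with the limit taken over the divisibility order.

Let $R$ be a $\mathbb Z$-algebra. The category $\mathrm{Sp}^{g\mathbb T}_R$ is geometric, so each $(\mathcal T_n)_R$ is commutative by Observation 2.1.3 and Lemma 2.3.1.

A point of $\mathrm{Sp}^{g\mathbb T}_R$ factors through $\mathcal T_R$ exactly when it kills the algebra $\operatorname{colim}_n\widetilde E\mathscr F_{\le C_n}$. A filtered colimit of rings vanishes only if one of its terms does. Hence
$$\mathrm{Pt}(\mathcal T_R)\simeq\operatorname*{colim}_n\mathrm{Pt}((\mathcal T_n)_R).$$
Since $\mathrm{QC}$ takes colimits to limits, $\mathcal T_R$ is commutative.

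Lemma 2.2.1 now gives $\mathrm{QC}(\mathrm{Pt}_{\mathbb Z}(\mathcal T))\simeq\mathcal T^\wedge_{\mathbb Z}$. Apply Lemma 5.1.1 to the generators $\Sigma^\infty(\mathbb T/C_n)_+$. It shows that $\tau$ identifies $\mathcal T_{\ge0}$ with the sheaves whose fibers at all the points $x_{C_n}$ are connective.

By naturality, $\tau$ is $\mathbb N^\times$-equivariant, and the action preserves $\mathcal T_{\ge0}$. Taking homotopy fixed points gives a fully faithful symmetric monoidal functor
$$\mathrm{CycSp}_{\ge0}\longrightarrow\mathrm{QC}(\mathrm{Pt}_{\mathbb Z}(\mathcal T))^{h\mathbb N^\times}=\mathrm{QC}(X_{\mathrm{cyc}}).$$
Its image consists of the sheaves with connective fibers at all the $x_{C_n}$. In $X_{\mathrm{cyc}}$ each of these points is identified with $x_e$. The functor preserves the unit, which gives the statement about $\mathrm{TC}$. ∎

## 6. The Tate construction as a gluing functor

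We construct the stack of Theorem D(1) in §6.1 and prove Theorem D(2) in §6.2.

**Local Notation.** In §6 we write $C=C_p$ and $\mathcal X=\mathrm{Sp}^{gC}$. We put $c=\Sigma^\infty EC_+$ and $u=\Sigma^\infty\widetilde EC$, and we let $D$ be the dual of $\Sigma^\infty C_+$. Both $\mathrm{Mod}_D(\mathcal X)$ and $\mathrm{Mod}_u(\mathcal X)$ are equivalent to $\mathrm{Sp}$.

### 6.1. Existence

*Proof of Theorem D(1).* Put $A=\mathbb Z\times D\times u$ and $Y=\mathrm{Pt}_A(\mathcal X)$. The category
$$\mathrm{Mod}_A(\mathcal X)\simeq\mathcal X_{\mathbb Z}\times\mathrm{Sp}\times\mathrm{Sp}$$
is geometric. So $Y$ is a geometric stack, and $\mathrm{QC}(Y)\simeq\mathcal X^\wedge_A$.

Let $Z$ be the support of the perfect complex $\tau D$. Its open complement and its formal completion are the subfunctors
$$U=\{y:y^*D=0\}=\operatorname{Spec}\mathbb S,\qquad Y^\wedge_Z=\{y:y^*u=0\}=\mathrm{Pt}(\mathrm{Sp}^{hC}).$$
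By Lemma 2.3.1, $\mathrm{QC}(Y^\wedge_Z)\simeq\mathrm{Sp}^{hC}$.

The idempotent algebra $\tau u$ defines a symmetric monoidal recollement of $\mathcal X^\wedge_A$. Its strata are computed termwise in the totalization. So they are the completions of $\mathrm{Sp}^{hC}$ and of $\mathrm{Sp}$ at the images of $A$. These images map to $D$ and to $\mathbb S$ respectively. By Lemma 2.3.2 the completions change nothing. Hence $\tau$ is an equivalence on both strata, and restriction identifies the strata with $\mathrm{QC}(Y^\wedge_Z)$ and $\mathrm{QC}(U)$.

In any recollement, the gluing functor is the suspension of the reflected gluing functor [AMR, §1.10]. So at $M\in\mathrm{Sp}^{hC}$, the gluing functors of $\mathcal X$ and of $\mathrm{QC}(Y)$ take the values
$$M^{tC}\simeq\Sigma\hom(u,c\otimes M)\qquad\text{and}\qquad\Sigma\hom(\tau u,\tau(c\otimes M)).$$
If $M$ is bounded below, then so is $c\otimes M$. It therefore suffices to prove that
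$$N\longrightarrow\operatorname{Tot}(A^{\otimes\bullet+1}\otimes N)\tag{6.1}$$
is an equivalence for every bounded-below $N\in\mathcal X$.

The map (6.1) is an equivalence for $A$-modules, and hence for finite extensions of $\mathbb Z$-modules. Let $J=\operatorname{fib}(\mathbb S\to\mathbb Z)$, which is $1$-connective. Put $N_k=\operatorname{cofib}(J^{\otimes k}\otimes N\to N)$. Each $N_k$ is a finite extension of $\mathbb Z$-modules. Since $A$ is connective, we have $A^{\otimes n}\otimes N\simeq\lim_kA^{\otimes n}\otimes N_k$ for every $n\ge0$. So (6.1) is a limit of equivalences. ∎

### 6.2. The obstruction

**Proposition 6.2.1.** *Let $y^*\colon\mathcal X\to\mathrm{Mod}_R$ be any tensor functor. Then $p$ is nilpotent in the ring*
$$t=y^*u\otimes F(y^*c,R).$$

*Proof.* Put $B=y^*D$. This is a perfect $R$-algebra on which $C$ acts by translation, and $F(y^*c,R)\simeq B^{hC}$.

Let $\mathcal J\subseteq\mathrm{Fun}(BC,\operatorname{Perf}(R))$ be the thick subcategory generated by the induced objects. It is a tensor ideal, and $(-)^{tC}$ vanishes on it.

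A generator $\sigma\in C$ defines a natural automorphism of the identity functor of $\mathrm{Fun}(BC,\operatorname{Perf}(R))$. Call an object *unipotent* if $\sigma-1$ acts nilpotently on it in the Verdier quotient by $\mathcal J$. The unipotent objects form a thick subcategory, which contains $R$ with its trivial action.

For a cofiber sequence $M'\to M\to M''$ of perfect modules, the object $M^{\otimes p}$ with its cyclic action has a finite filtration. The outer graded pieces are $M'^{\otimes p}$ and $M''^{\otimes p}$, and the others are induced; compare [NS, Proposition III.1.1]. So the modules $M$ for which $M^{\otimes p}$ is unipotent form a thick subcategory containing $R$. This is all of $\operatorname{Perf}(R)$. In particular, $B^{\otimes p}$ is unipotent.

The subset $\{(g,g\sigma,\dots,g\sigma^{p-1}):g\in C\}$ of $C^{\times p}$ is a single orbit for the diagonal action. Cyclic permutation acts on it as translation by $\sigma$. So $B$ with its translation action is a summand of $B^{\otimes p}$, and it is unipotent too.

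Hence some power $(\sigma-1)^k\colon B\to B$ factors through an object of $\mathcal J$. Its class in $\pi_0(B^\vee\otimes B)^{tC}$ is therefore zero.

The map $\bigoplus_{g\in C}B\to B^\vee\otimes B$ that sends $b$ in the $g$-th summand to the endomorphism $b\cdot g$ is an equivariant equivalence. Indeed, this already holds for $D$ in $\mathcal X$. So every coefficient of $(\sigma-1)^k\in\mathbb Z[C]$ vanishes in $\pi_0B^{tC}$.

For a prime $q\ne p$ the ring $\mathbb F_q[C]$ is reduced, so $q$ does not divide all of these coefficients. Thus $p^m=0$ in $\pi_0B^{tC}$ for some $m$. This means that $p^m\colon R\to B^{hC}$ factors through $B_{hC}$. Since $u\otimes D=0$, we have $y^*u\otimes B_{hC}=0$. So $p^m=0$ in $\pi_0t$. ∎

*Proof of Theorem D(2).* Suppose that $\mathrm{Sp}^{gG}_R\simeq\mathrm{QC}(X)$. Choose $C\subseteq G$ of order $p$. The category $\mathrm{Sp}^{gC}_R$ consists of the modules over an algebra in $\mathrm{Sp}^{gG}_R$ [MNN17, Theorem 5.32]. Replacing $X$ by the relative spectrum of that algebra, we may assume that $G=C$.

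Put $E=L_{K(1)}(KU\otimes R)$, with the trivial action. This ring is nonzero. So $p$ is not nilpotent in it [MNN15]. The standard computation for $p$-complete $KU$-algebras gives
$$\pi_*E^{tC}\cong\pi_*E\otimes\mathbb Z[\zeta_p,1/p].$$
Thus $E^{tC}$ is nonzero, and $p$ is invertible in it.

Put $E'=F(c,E)$ and $N=c\otimes E'$. Then $p$ is invertible on $u\otimes E'$, and
$$0\ne\Sigma^{-1}E^{tC}\simeq\hom(u,N)\simeq\lim_{y\colon\operatorname{Spec}R'\to X}\hom(y^*u,y^*N).$$

We show that every term of this limit vanishes. On the one hand,
$$\hom(y^*u,y^*N)\simeq\Sigma^{-1}y^*u\otimes F(y^*c,y^*N).$$
This is a module over the ring $t$ of Proposition 6.2.1, so $p$ acts nilpotently on it. On the other hand, $N$ is an $E'$-module, so
$$\hom(y^*u,y^*N)\simeq\hom_{y^*E'}\big(y^*(u\otimes E'),\,y^*N\big),$$
on which $p$ acts invertibly. So each term is zero, which is a contradiction. ∎

**Remark 6.2.2.** Suppose that $R$ is connective in Proposition 6.2.1. Since $B\otimes B\simeq B^{\oplus p}$, the Poincaré polynomial $P$ of $B$ at any residue field satisfies $P^2=pP$. So $P$ is $0$ or $p$, and $B$ is projective. Its support is then open and closed, which forces $t=0$.

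Since $\mathbb Z^{tC}\ne0$, the limit argument above shows that $\mathrm{Sp}^{gC}_{\mathbb Z}$ is not the category of quasicoherent sheaves on any prestack built from connective rings. The doubt expressed in [AMR] is therefore justified within connective spectral algebraic geometry.

## References

[AMR] D. Ayala, A. Mazel-Gee, N. Rozenblyum, *Stratified noncommutative geometry*, arXiv:1910.14602.

[AMRa] D. Ayala, A. Mazel-Gee, N. Rozenblyum, *Cyclotomic spectra via stratifications*, arXiv:1710.06416.

[AMRb] D. Ayala, A. Mazel-Gee, N. Rozenblyum, *The geometry of the cyclotomic trace*, arXiv:1710.06409.

[BC] M. Brandenburg, A. Chirvasitu, *Tensor functors between categories of quasi-coherent sheaves*, arXiv:1202.5147.

[BDL] W. Balderrama, J. Davies, S. Linskens, *Affineness and reconstruction in complex-periodic geometry*, preprint, 2025.

[Ch] A. Chedalavada, *Affineness and reconstruction in higher Zariski geometry*, arXiv:2510.16964.

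[Gl] S. Glasman, *Stratified categories, geometric fixed points and a generalized Arone–Ching theorem*, arXiv:1507.01976.

[HA] J. Lurie, *Higher algebra*, 2017.

[Iw] I. Iwanari, *Tannaka duality and stable infinity-categories*, J. Topol. 11 (2018).

[LMN] S. Linskens, L. Meier, F. Neugebauer, *Classifying equivariant cohomology theories via spectral algebraic geometry*, arXiv:2612.04143.

[Ma] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).

[MNN15] A. Mathew, N. Naumann, J. Noel, *On a nilpotence conjecture of J. P. May*, J. Topol. 8 (2015).

[MNN17] A. Mathew, N. Naumann, J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017).

[MNN19] A. Mathew, N. Naumann, J. Noel, *Derived induction and restriction theory*, Geom. Topol. 23 (2019).

[NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).

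[PSW] I. Patchkoria, B. Sanders, C. Wimmer, *The spectrum of derived Mackey functors*, Trans. Amer. Math. Soc. 375 (2022).

[To] B. Toën, *Champs affines*, Selecta Math. 12 (2006).
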